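\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\renewcommand{\S}{\mathcal S}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}

\begin{document}

\title[Dual surfaces and invariant multiplicities]{On dual surfaces and invariant multiplicities of planar tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The triangles dual to the vertices of a planar tropical curve glue to a translation surface. To each such surface we attach an integer multiplicity of tropical curves, and we prove that the resulting count is invariant in every genus and degree. These multiplicities form a basis of all multiplicities that obey conservation of number. The Block--G\"ottsche multiplicity is one of their linear combinations.
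\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Finitely many tropical curves of degree $d$ and genus $g$ pass through $3d-1+g$ generic points of the plane, but their number depends on the points. To obtain an invariant one counts them with multiplicities. Mikhalkin \cite{Mi} introduced a complex and a real multiplicity, whose invariance was established by tropical means in \cite{GM} and \cite{IKS}. Block and G\"ottsche \cite{BG} combined the two into a Laurent polynomial. The main theorem of Itenberg and Mikhalkin \cite[Theorem 1]{IM} asserts that the polynomial count $G(g,\Delta)$ is invariant for every genus $g$ and every toric degree $\Delta$.

This polynomial has since received a geometric interpretation \cite{Bo}. It has been extended to other constraints \cite{GS,BS,SS} and to rational curves in higher dimension \cite{Bl}. Here we keep the enumerative problem of \cite{IM} and ask which multiplicities it admits. The question was raised by Katz \cite{Ka}, who gave a criterion for invariance in terms of the secondary fan. For rational curves, Lanzat and Polyak \cite{LP} interpreted invariant weights as cycles on a moduli space and constructed such cycles from quantum torus Lie algebras. The role of the Jacobi identity is also explained in \cite{MR}.

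We show that the invariance of $G(g,\Delta)$ is part of a much finer statement. There is one independent invariant multiplicity for each \emph{dual surface}, that is, for each surface obtained by gluing the triangles dual to the vertices of a curve. For rational plane curves of degrees $3,4,5$ this gives $4$, $26$, $217$ multiplicities, while the Block--G\"ottsche polynomial has at most $2$, $4$, $7$ independent coefficients. Our number grows at least exponentially with the degree, and the latter grows quadratically.

The result is new already for cubics. Eight generic points lie on one rational cubic of complex multiplicity $3$ or $4$, and on nine or eight cubics of multiplicity $1$. The latter come in three kinds, and we find that the type of the first cubic determines how many there are of \emph{each} kind.

We also prove a converse. Call a multiplicity conserved if, as the points move, it can only be exchanged between curves whose images collide. Every conserved multiplicity is a linear combination of ours. We do not know whether invariance of the total count alone forces conservation, so the converse is proved under this hypothesis.

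The multiplicities considered in \cite{IM} balance at each degenerate parametrized curve separately. Ours do not. Their defects at different degenerate curves with the same image cancel, and the cancellation is produced by a vertex with three parallel edges that slides along a line.

\subsection{Curves and their types}
We write $u\wedge v=\det(u,v)$. Throughout, $\Delta$ is a collection of $n$ non-zero vectors of $\Z^2$ that span $\R^2$ and add up to $0$. We fix $g\ge0$ and put $k=n+g-1$.

Our graphs are finite and connected, have at least one vertex, and may have unbounded edges, called \emph{ends}. All valences are at least $3$. A \emph{flow} is a function on oriented edges which changes sign with the orientation and has zero sum over the edges leaving each vertex. A \emph{type} is a graph with a nowhere zero $\Z^2$-valued flow $u$. Its \emph{genus} is the first Betti number, and its \emph{degree} is the collection of values of $u$ on the ends, oriented outwards. A \emph{curve} of this type consists of a metric graph $C$ with this underlying graph and infinite ends, and a continuous map $h:C\to\R^2$ with derivative $u(E)$ along each edge $E$. The \emph{weight} of $E$ is the lattice length of $u(E)$. The \emph{cycle} of $h$ is its image, with the weights of overlapping edges added.

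A vertex is \emph{flat} if all its edges are parallel. Curves and types without flat vertices are called \emph{non-degenerate}. A non-degenerate trivalent curve is \emph{simple} if its only self-intersections are transverse double points of edges. A \emph{multiplicity} is a function, with values in an abelian group, on the finite set of types of simple curves of genus $g$ and degree $\Delta$. For example, the Block--G\"ottsche multiplicity is
$$G_h=\prod_V\bigl[\,|u_V\wedge u'_V|\,\bigr],\qquad [a]=\frac{y^{a/2}-y^{-a/2}}{y^{1/2}-y^{-1/2}},$$
where $u_V,u'_V$ are the vectors of two edges at the vertex $V$.

\subsection{Generic points and conservation of number}
A \emph{marked curve} through a configuration $\X=(p_1,\dots,p_k)\in(\R^2)^k$ is a curve together with points $x_j\in C$ such that $h(x_j)=p_j$. Its type records the edge or vertex containing each $x_j$. The marking is \emph{regular} if the $x_j$ are not vertices and each component of their complement is a tree with exactly one end.

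The configuration $\X$ is \emph{generic} if every non-degenerate marked curve of degree $\Delta$ and genus at most $g$ through $\X$ is simple, has genus $g$, is regularly marked, and has no double point in $\X$ (cf.\ \cite[Section 4]{Mi}). We then denote the set of these curves by $\S(g,\Delta,\X)$.

Let $\theta$ be the type of a regularly marked simple curve of genus $g$ and degree $\Delta$. The configurations lying on a marked curve of type $\theta$ form an open convex cone $U_\theta\subset(\R^2)^k$, and the curve depends linearly on $\X\in U_\theta$ (see Section \ref{moments}). Its cycle $Z_\theta(\X)$ extends continuously to the closure $\overline U_\theta$.

\begin{defn}\label{conserved}
A multiplicity $\mu$ is \emph{conserved} if for every configuration $\X_0$ and every cycle $Z$ the sum
\begin{equation}\label{localsum}
\sum_{\theta:\ \X\in U_\theta,\ Z_\theta(\X_0)=Z}\mu(\theta)
\end{equation}
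is the same for all generic $\X$ close enough to $\X_0$.
\end{defn}

In other words, the curves of $\S(g,\Delta,\X)$, viewed as weighted points of the tropical linear system, have a limit as $\X\to\X_0$. Summing over $Z$, we see that for a conserved multiplicity the count $\sum_{h\in\S(g,\Delta,\X)}\mu(h)$ does not depend on $\X$.

\section{Multiplicities associated to dual surfaces}

\subsection{Definitions}
The \emph{dual polygon} of a vertex is the convex polygon whose sides are the outgoing vectors, rotated by $\pi/2$. The \emph{area} of a type is the sum of the areas of the dual polygons of its vertices.

\begin{defn}
Take the dual triangles of a non-degenerate trivalent type. For each bounded edge, glue the two corresponding sides by a translation. The result is the \emph{dual surface} of the type. It is a translation surface with $n$ boundary sides and a finite set of \emph{corners}, the images of the vertices of the triangles. Isomorphisms of such surfaces are homeomorphisms that preserve the corners and are locally translations.

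We write $S(h)$ for the dual surface of a simple curve $h$, and $\F(g,\Delta)$ for the set of isomorphism classes of the surfaces $S(h)$ in genus $g$ and degree $\Delta$.
\end{defn}

The parallelograms of the usual dual subdivision are not part of $S(h)$. The triangulation is forgotten as well, so many types share one surface.

Fix a linear function $\lambda$ on $\R^2$ that is injective on $\Z^2$. We call it the \emph{height}, and the words vertical, upper, left, etc.\ refer to it.

A \emph{diagram} is a trivalent graph with a $\Z^2$-valued flow (zeros allowed) and with directed edges, forming no directed cycle. Each vertex is required to be a \emph{merge}, with a left input, a right input and one output, or a \emph{split}, with one input, a left output and a right output. The \emph{vector} of an edge is the value of the flow in its direction. A diagram is \emph{positive} if all vectors have positive height. It is \emph{planar} if, in addition, $u_{\rm left}\wedge u_{\rm right}$ is positive at the merges and negative at the splits. A simple curve $h$ becomes a planar diagram $D(h)$ once its edges are directed upwards.

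Write a merge of $x$ and $y$ as $[x,y]$, and a split of $x$ as $\delta x=x'\otimes x''$. If an edge leads from a merge to a split, we may replace the diagram by a sum of four diagrams:
\begin{equation}\label{rule}
\delta[x,y]\ \longmapsto\ [x',y]\otimes x''+x'\otimes[x'',y]+[x,y']\otimes y''+y'\otimes[x,y''].
\end{equation}
In each term one input is split, and one of its parts is merged with the other input. The tensor factors are the left and right outputs. The four outer edges keep their vectors, and these determine the vector of the inner edge. This is the compatibility axiom of a Lie bialgebra, and we use it to reach the normal form known from that theory; see Enriquez \cite{En}.

A diagram is \emph{reduced} if no edge leads from a merge to a split. It then consists of a tree of splits growing from each incoming end and a tree of merges leading to each outgoing end. The trees may be trivial, and their leaves are joined by \emph{middle edges}.

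A \emph{scheme} is a connected bipartite graph with \emph{lower} and \emph{upper} nodes, a vector on each edge, and a linear order on the edges at each node. We call these orders \emph{words}. A reduced diagram has a scheme: the nodes are the ends, the edges are the middle edges, and the words list the leaves from left to right. For a scheme $\Sigma$ and a reduced diagram $D$ put
$$W_\Sigma(D)=\sum_R(-1)^{\#R}.$$
The sum is over the sets $R$ of vertices such that exchanging left and right at $R$ gives a diagram with scheme isomorphic to $\Sigma$. Thus we expand each tree as an iterated commutator and take a coefficient.

\begin{lem}\label{welldef}
\begin{enumerate}
\item The function $W_\Sigma$ has a unique extension to all diagrams that is compatible with \eqref{rule}.
\item The vertical segments issuing from the corners cut a surface $S\in\F(g,\Delta)$ into $k$ strips. Each strip joins a lower boundary side to an upper one, and has exactly one corner on each of its two vertical borders.
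\end{enumerate}
\end{lem}

This is proved in Section \ref{algebra}. The strips, a variant of Veech's zippered rectangles \cite{Ve}, define a scheme $\Sigma(S)$. Its nodes are the boundary sides, and its edges are the strips, ordered from left to right along each side. The vector of a strip is the vector from its left corner to its right corner, rotated by $\pi/2$.

\begin{defn}
For $S\in\F(g,\Delta)$ we put $\mu_S(h)=W_{\Sigma(S)}(D(h))\in\Z$. We denote by $N_S$ the number of ways, up to automorphisms of $S$, to number the strips by $1,\dots,k$ so that the numbers increase from left to right along every boundary side.
\end{defn}

\subsection{Invariance and completeness}

\begin{theorem}\label{main}
Let $g$ and $\Delta$ be arbitrary.
\begin{enumerate}
\item We have $\mu_{S(h)}(h)=1$. If $S\ne S(h)$ and $\Area S\ge\Area S(h)$, then $\mu_S(h)=0$. In particular, the multiplicities $\mu_S$ are linearly independent.
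\item Each $\mu_S$ is conserved, and for every generic configuration $\X$
$$\sum_{h\in\S(g,\Delta,\X)}\mu_S(h)=N_S .$$
\item Every conserved multiplicity with values in an abelian group $A$ equals $\sum_{S\in\F(g,\Delta)}c_S\mu_S$ for unique $c_S\in A$.
\item The Block--G\"ottsche multiplicity is conserved. Hence there are Laurent polynomials $c_S$ in $y^{1/2}$ such that $G_h=\sum c_S\mu_S(h)$ and $G(g,\Delta)=\sum c_SN_S$.
\end{enumerate}
\end{theorem}

The proof occupies Section \ref{proof}. The basis $\{\mu_S\}$ depends on $\lambda$, but the theorem has a consequence that does not mention it.

\begin{corollary}
Choose one simple curve for each dual surface, and assign arbitrary values to the chosen curves. These values extend uniquely to a conserved, and hence invariant, multiplicity.
\end{corollary}

\begin{proof}
By part (1), the values of the $\mu_S$ on the chosen curves form a unitriangular matrix. Now apply parts (2) and (3).
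\end{proof}

\subsection{Examples}
Conserved integer multiplicities thus form a free abelian group of rank $r(g,\Delta)=\#\F(g,\Delta)$. Let $\Aut\Delta$ be the group permuting equal vectors of $\Delta$.

\begin{prop}\label{rank}
If all vectors of $\Delta$ are primitive, then
$$r(0,\Delta)=\frac1{\#\Aut\Delta}\sum_{\{J_1,\dots,J_s\}}(-1)^{s-1}(n-1)^{s-2}\prod_{i=1}^s(\#J_i-1)!,$$
where the sum is over the unordered partitions of the $n$ (labelled) vectors into non-empty parts, each with zero sum.
\end{prop}

\begin{proof}
By Chen and Prado \cite[Theorem 1.2]{CP}, who extend work of Sugiyama \cite{Su}, the sum is the number of meromorphic differentials on the sphere with one zero and $n$ labelled simple poles whose residues are the vectors of $\Delta$, viewed as complex numbers.

A surface in $\F(0,\Delta)$ is a disc with $n$ corners, all on the boundary. Attaching a half-infinite cylinder to each side gives such a differential, up to a fixed scalar. Conversely, each pole of such a differential is surrounded by a maximal cylinder bounded by closed saddle connections. Their periods lie in $\Z^2$, point in the same direction, and add up to a primitive vector, so there is only one of them. Since $n\ge3$, two cylinders cannot share it. The complement of the cylinders is therefore a flat disc with $n$ sides. It can be triangulated by diagonals, and the dual tree is the type of a simple curve by Lemma \ref{simple}.

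Finally, an automorphism of such a disc has an interior fixed point and so is trivial. Hence $\Aut\Delta$ acts freely on the labellings.
\end{proof}

Let $\Delta_d$ be the degree of plane curves of degree $d$, dual to the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$, and let $I=\binom{d-1}2$. Proposition \ref{rank} gives $r(0,\Delta_d)=1,1,4,26,217$ for $d=1,\dots,5$. On the other hand, the symmetric polynomial $G_h$ has degree at most $I-g$ \cite[Section 2.4]{IM}, so its coefficients span at most $I-g+1$ multiplicities.

\begin{prop}
Let $d\ge3$ and $0\le g<I$. Then
$$r(g,\Delta_d)>\binom Ig,\qquad r(0,\Delta_d)\ge\frac1d\binom{2d-2}{d-1}.$$
In particular, $r(g,\Delta_d)>I-g+1$.
\end{prop}

\begin{proof}
Lift the boundary lattice points of the triangle and any $g$ interior ones by a generic small perturbation of $x^2+y^2$. This gives a simple curve whose dual surface is the triangle with these corners. For one more surface, use $(1,1)$ and $g$ other interior points, and do not perturb the vertices of the unit square.

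For $g=0$, take the polygons bounded by the base of the triangle and a path from $(d,0)$ to $(0,0)$ with steps $(-1,1)$ and $(0,-1)$ that stays above the base. Each can be triangulated by diagonals, and their number is the stated Catalan number. The last claim follows from the two bounds and from $r(0,\Delta_3)=4$.
\end{proof}

\begin{exa}
The set $\F(0,\Delta_3)$ consists of the triangle $S_0$ and of the three polygons $S_1,S_2,S_3$ obtained by deleting the unit parallelogram at one of its vertices. Since $N_{S_0}=1$, eight generic points lie on exactly one cubic $h$ with surface $S_0$. The other cubics have complex multiplicity $1$, and the number of those with surface $S_i$ is
$$n_i=N_{S_i}-\mu_{S_i}(h).$$
So the type of $h$ determines $(n_1,n_2,n_3)$, whereas $G(0,\Delta_3)$ only determines $n_1+n_2+n_3$.

Suppose that the triangulation dual to $h$ contains the triangle with vertices $(1,0)$, $(2,1)$, $(0,2)$. This type has a symmetry of order $3$, so the nine other cubics are always distributed as $(3,3,3)$. For vertically stretched points, the floor diagrams of \cite{BM} give the distribution $(3,j+1,4-j)$. Here $j$ is the number of downward ends of $h$ to the left of its edge of weight $2$. The same distribution therefore occurs for every generic configuration in which $h$ has such a type.
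\end{exa}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Moments}\label{moments}
The \emph{moment} of an oriented edge of a curve is $m(E)=u(E)\wedge p$, where $p\in h(E)$. Moments form a real flow, and $m(E)$ determines the line containing $h(E)$. In genus $g'$ the space of real flows has dimension $n+g'-1$. For a non-degenerate type $T$, let $M_T$ be the subspace of flows for which the lines at each vertex are concurrent. This is no condition at a trivalent vertex. Vertex positions and signed edge lengths are linear functions on $M_T$, and the curves of type $T$ form the cone where the lengths are positive. All these linear functions are rational.

A marking by interior points of edges $E_1,\dots,E_k$ is regular exactly when the values $m(E_j)$ are coordinates on the space of flows. The equations $m(E_j)=u(E_j)\wedge p_j$ then make all moments linear functions of $\X$.

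Contracting edges of a non-degenerate curve gives a non-degenerate type. Indeed, if all edges leaving a contracted connected subgraph were parallel to $\tau$, then $\tau\wedge h$ would attain its maximum over this subgraph at a flat vertex.

Consider a non-flat $4$-valent vertex with outgoing vectors $u_1,\dots,u_4$ and moments $m_1,\dots,m_4$. Its lines are concurrent if and only if
$$\kappa=m_1\,u_2\wedge u_3+m_2\,u_3\wedge u_1+m_3\,u_1\wedge u_2$$
vanishes. No $m_i$ vanishes on the whole plane $\kappa=0$, so $\kappa$ is non-zero on each plane $m_i=0$.

For a cyclic permutation $(i,j,l)$ of $(1,2,3)$, the \emph{resolution} $ij$ replaces the vertex by two trivalent vertices, adjacent to the edges $i,j,e$ and $l,4,e$, where $e$ is a new edge. If neither is flat, then substituting their positions into $\kappa$ shows that $e$ has length
\begin{equation}\label{length}
\frac{\kappa}{(u_i\wedge u_j)(u_l\wedge u_4)} .
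\end{equation}
Otherwise $u_i\parallel u_j$ or $u_l\parallel u_4$. This happens for at most one resolution, and then either $u(e)=0$ or exactly one of the two vertices is flat.

Put $a=u_2\wedge u_3$, $b=u_3\wedge u_1$ and $c=u_1\wedge u_2$. The pairs $(u_i\wedge u_j,\,u_l\wedge u_4)$ for the resolutions $12$, $23$, $31$ are
\begin{equation}\label{pairs}
(c,\,a-b),\qquad(a,\,b-c),\qquad(b,\,c-a).
\end{equation}
If the edges are numbered counterclockwise, then $a,c,a-b,c-b\ge0$, and so
\begin{equation}\label{areas}
|c|+|a-b|=|a|+|b-c|\ \ge\ |b|+|c-a|.
\end{equation}
Thus the resolutions $12$ and $23$ have the area of the dual polygon, and the third has at most this area. The inequality is strict if the dual polygon is a quadrilateral, by which we always mean a strictly convex one.

Let $B$ be a finite subset of a curve. A germ of an edge at a point of $B$ is \emph{blocked} if it leads to another point of $B$ before meeting any other vertex.

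\begin{lem}\label{escape}
Suppose that $h$ is non-degenerate and $\#h(B)\le2$. Then any values on the germs at $B$ that add up to zero at each point and vanish on the blocked germs extend to a flow.
\end{lem}

\begin{proof}
A component of $C\setminus B$ containing a vertex is unbounded. Otherwise the convex hull of its image would have at least three extreme points, and by balancing they would all lie in $h(B)$. So each germ that is not blocked starts a path to infinity in $C\setminus B$. Add up these paths with the given coefficients.
\end{proof}

Call a curve \emph{exceptional} if it is non-degenerate and has two $4$-valent vertices joined by two edges, all other vertices being trivalent. The next lemma is due to Gathmann and Markwig \cite[Proposition 3.9]{GM}; we include a short proof.

\begin{lem}\label{codim}
Let $h$ be a non-degenerate curve of degree $\Delta$, genus $g'\le g$ and type $T$, with $\dim M_T\ge k-1$. Either $h$ is trivalent and $g'=g$, or $\dim M_T=k-1$ and one of the following holds: $h$ is trivalent and $g'=g-1$; $g'=g$ and $h$ is trivalent except for one $4$-valent vertex; $g'=g$ and $h$ is exceptional.
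\end{lem}

\begin{proof}
By Lemma \ref{escape}, a vertex of valence $s$ imposes $s-3$ independent conditions. So if $h$ is not trivalent, then $g'=g$, all valences are at most $4$, and the functions $\kappa$ of the $4$-valent vertices are proportional. If two such vertices were joined by at most one edge, Lemma \ref{escape} would give a flow on which exactly one of their functions vanishes. Hence any two are joined by at least two edges, which point in the same direction. A non-flat $4$-valent vertex has at most one pair of edges with the same direction.
\end{proof}

\begin{lem}\label{simple}
Let $h$ be a non-degenerate curve that is trivalent, except possibly for one vertex $v$ whose dual polygon is a quadrilateral. Then a general curve of the same type has no self-intersections other than transverse double points of edges.
\end{lem}

\begin{proof}
Let $P$ be a self-intersection of another kind, and put $B=h^{-1}(P)$. There is an edge $E$ at a point $x\in B\setminus\{v\}$ whose line either coincides with the line of an edge at another point of $B$, or passes through the intersection of two such lines. This is one of finitely many rational linear conditions on $M_T$, so it suffices to violate it.

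Lemma \ref{escape} gives a flow that is non-zero on $E$ and vanishes at the other points of $B$. It lies in $M_T$ if $v\in B$ or if there is no $v$. Otherwise at most one germ at $v$ is blocked for $B\cup\{v\}$, so we can achieve $\kappa=0$ by adding a flow that vanishes at $B$. Adding the result to the moments of $h$ violates the condition.
\end{proof}

In particular, a configuration that lies on no rational hyperplane of $(\R^2)^k$ is generic.

\subsection{Crossing a wall}\label{walls}
Consider trivalent graphs with a $\Z^2$-valued flow and a cyclic order at each vertex. Non-flat vertices of curves are given the counterclockwise order unless stated otherwise. We write $D_{ij}$ for the resolution $ij$ with the cyclic orders $(i,j,e)$ and $(l,4,e)$. A \emph{weight system} is a function $W$ on such graphs, with values in a torsion-free abelian group, that has the following properties.
\begin{itemize}
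\item[(W1)] $W$ changes sign when one cyclic order is reversed.
\item[(W2)] $W$ vanishes if the flow has a zero.
\item[(W3)] $W$ vanishes if some flat vertex is adjacent to an end and its other two edges both point opposite to this end.
\item[(W4)] $W(D_{12})+W(D_{23})+W(D_{31})=0$ for every non-degenerate curve that is trivalent except for one $4$-valent vertex.
\end{itemize}
We do not ask $W$ to vanish on other flat vertices.

\begin{prop}\label{weights}
The restriction $\mu$ of a weight system to simple curves is conserved.
\end{prop}

\begin{proof}
Let $\X_0$ lie on exactly one rational hyperplane, and let $\X_t$ be a line crossing this hyperplane at $t=0$. The \emph{jump} at a cycle $Z$ is the value of \eqref{localsum} for small $t>0$ minus its value for small $t<0$.

It suffices to show that all such jumps vanish. Indeed, a generic configuration is not on the boundary of any $U_\theta$. So two generic configurations near an arbitrary $\X_1$ can be joined, near $\X_1$, by a broken line that meets these boundaries only in the manner just described. Moreover, by continuity, two cycles $Z_\theta$ that coincide at a point close to $\X_1$ also coincide at $\X_1$.

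A non-zero rational linear function that vanishes at $\X_0$ changes sign at $t=0$. By its sign we mean its sign for $t>0$.

The marked curves of any type passing through $\X_0$ form a family of dimension at least $2k-1$. By Lemma \ref{codim}, a non-degenerate marked curve of genus at most $g$ through $\X_0$ is therefore either trivalent of genus $g$ with at most one marked vertex, or of one of the other three kinds with no marked vertex. Every closed loop in a regularly marked curve contains a marked point, so the genus cannot drop in the limit $t\to0$. We sort the contributions to the jump by the limiting marked curve. A trivalent limit without a marked vertex contributes nothing.

\smallskip
\emph{Step 1: a marked point $x_j$ is a vertex $V$.}
The flows vanishing on the other $k-1$ marked edges form a line, spanned by a simple loop or by a path between two ends. Moving $x_j$ into an edge at $V$ gives a regular marking exactly when this edge lies on the loop or path. So there are two such edges, say $E_2$ and $E_3$. The moment $m_1$ of the third edge $E_1$ is determined by the other points.

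Orient the edges away from $V$ and put $s=u_1\wedge p_j-m_1$. If $x_j$ lies on $E_i$ at distance $\rho$ from $V$, then $s=\rho\,u_1\wedge u_i$. Since $u_1\wedge u_2=-u_1\wedge u_3$, exactly one of the two markings occurs for each $t\neq0$. The contribution is zero for any multiplicity.

\smallskip
\emph{Step 2: the limit is exceptional.}
Let the two parallel edges $E,E'$ have weights $w,w'$ and primitive direction $\tau$, and suppose that $E$ carries $x_j$. For $t\ne0$ their lines are distinct. By \eqref{length} there is exactly one nearby curve. Its unmarked type is $T_{w,w'}$ if $E$ passes to the left of $E'$, as seen along $\tau$, and $T_{w',w}$ otherwise. So the contribution is $\pm(\mu(T_{w,w'})-\mu(T_{w',w}))$.

Exchanging the weights $w$ and $w'$ gives another limit with the same cycle. We claim that $E$ passes on the same side of $E'$ in both cases. This is clear if both edges are marked. If only $E$ is marked, then $m(E)+m(E')$ is determined by the other points, independently of the weights, and the side is given by the sign of $(w+w')\,\tau\wedge p_j-m(E)-m(E')$. Hence these contributions cancel in pairs, or vanish if $w=w'$. Again this holds for any multiplicity.

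\smallskip
\emph{Step 3: the limit has one $4$-valent vertex.}
Its marking is regular, and $\kappa$ is a non-zero function of $\X$. A regularly marked curve has no non-trivial automorphisms, so the three resolutions are distinct marked types. For a non-degenerate resolution $ij$, let $\epsilon$ be the sign of the denominator in \eqref{length}. The resolution has multiplicity $\epsilon W(D_{ij})$ by (W1), and it occurs when $\epsilon\kappa>0$. So it contributes $\sgn(\kappa)W(D_{ij})$.

By (W4) and (W2), the total contribution is zero unless one resolution has exactly one flat vertex. In that case number the edges so that $u_1\parallel u_2$. The total contribution is then
\begin{equation}\label{defect}
-\sgn(\kappa)\,W(D_{12}).
\end{equation}

\smallskip
\emph{Step 4: the terms \eqref{defect} cancel.}
Consider the regularly marked trivalent curves through $\X_0$ that have cycle $Z$ and exactly one flat vertex $F$. Within a given type all lines and all other vertices are fixed, while $F$ slides along its line without changing the cycle. So these curves form finitely many open intervals.

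Let the edges $E_1,E_2,E_3$ leave $F$ with vectors $q_i\tau$ and moments $m_i$. Put
$$\sigma=q_1m_2-q_2m_1=q_2m_3-q_3m_2=q_3m_1-q_1m_3 ,$$
a linear function of $\X$ that vanishes at $\X_0$. Orient the interval by $\tau$ and give it the coefficient $\sgn(\sigma)W(D)$, where $D$ is the type with the cyclic order $(1,2,3)$ at $F$. The resulting $1$-chain depends neither on the numbering nor on $\tau$. An extremity reached by moving $F$ along $E_i$ contributes $\sgn(q_i\sigma)W(D)$, and the sum of the contributions of all extremities is zero.

At an extremity, $F$ goes to infinity, or reaches a marked point, or reaches a vertex. No two such events happen at once. They would give two equal points of $\X_0$, or a non-degenerate curve through $\X_0$ with a marked $4$-valent or a $5$-valent vertex.

If $F$ goes to infinity, all edges on that side of $F$ are unmarked ends. By regularity there is only one, and $W(D)=0$ by (W3).

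Suppose that $F$ reaches $x_j$. As in Step 1, exactly two intervals end there, with $x_j$ on $E_2$ and on $E_3$, say. Put $s=q_1\,\tau\wedge p_j-m_1$. Then $\sigma=q_2s$ on the first interval and $\sigma=-q_3s$ on the second, so their contributions cancel. If an automorphism exchanges $E_2$ and $E_3$, the two intervals coincide, but then $W(D)=0$ by (W1).

Suppose finally that $E_3$ is contracted. We obtain a curve as in \eqref{defect}, and each such curve arises exactly once. Here $u_1=q_1\tau$, $u_2=q_2\tau$ and $u_3+u_4=q_3\tau$. Hence
$$\kappa=\sigma\,u_3\wedge\tau,\qquad u_3\wedge u_4=q_3\,u_3\wedge\tau,\qquad W(D)=\sgn(u_3\wedge u_4)\,W(D_{12}).$$
The extremity contributes $\sgn(\kappa)W(D_{12})$. Therefore the terms \eqref{defect} add up to zero.
\end{proof}

The product $\prod_V[u_V\wedge u_V']$, where $u_V,u'_V$ are consecutive outgoing vectors in the cyclic order, is a weight system. By \eqref{pairs}, property (W4) is the identity $[c][a-b]+[a][b-c]+[b][c-a]=0$. So $G_h$ is conserved, and part (4) of the theorem will follow from parts (2) and (3).

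\subsection{The multiplicities $\mu_S$}\label{algebra}
All inductions in this subsection are on the number of directed paths from an end to an end. This number is smaller for each term of \eqref{rule} than for the original diagram, because only three of the four pairs (input, output) remain connected.

Two different edges leading from a merge to a split have no common vertex, so the corresponding replacements commute. By induction, the result of repeated replacement does not depend on their order. This proves Lemma \ref{welldef}(1).

\begin{lem}\label{jacobi}
The function $W_\Sigma$ changes sign when left and right are exchanged at one vertex. It satisfies the Jacobi identity for two consecutive merges and for two consecutive splits. If all vectors of $\Sigma$ have positive height, then $W_\Sigma$ vanishes on diagrams that are not positive.
\end{lem}

\begin{proof}
The first claim holds for reduced diagrams, and \eqref{rule} respects it.

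Consider three diagrams that differ in a fragment $[[x,y],z]$ with cyclically permuted inputs. If \eqref{rule} applies away from the fragment, use it and argue by induction. If the three diagrams are reduced, use the Jacobi identity for commutators. Otherwise the output of the fragment leads to a split. Put $x\cdot(p\otimes q)=[x,p]\otimes q+p\otimes[x,q]$, so that \eqref{rule} reads $\delta[x,y]\mapsto x\cdot\delta y-y\cdot\delta x$. Applying it twice to the three diagrams gives the cyclic sum of
$$[x,y]\cdot\delta z-x\cdot(y\cdot\delta z)+y\cdot(x\cdot\delta z).$$
The terms in which $x$ and $y$ act on different factors cancel. What remains are two Jacobi sums with fewer paths. The case of splits is symmetric.

If the inner edge on the left of \eqref{rule} has non-positive height, then so has one of the inputs. So a non-positive diagram is replaced by non-positive ones. In a reduced diagram every vector is a sum of vectors of middle edges, and the last claim follows.
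\end{proof}

From now on, all vectors of $\Sigma$ have positive height. Give a merge the cyclic order (left input, right input, output), and a split the cyclic order (input, right output, left output). Every trivalent curve, directed upwards and equipped with cyclic orders, is then a positive diagram. We regard $W_\Sigma$ as a function on graphs with flows and cyclic orders, equal to zero on those that do not come from positive diagrams.

In \eqref{rule}, number the edges $x$, $y$, right output, left output by $1,2,3,4$. The left side is $D_{12}$. The second and third terms are $-D_{23}$, with the two possible directions of the inner edge. Likewise, the first and fourth terms are $-D_{31}$. Only a direction of positive height contributes, so
\begin{equation}\label{ihx}
W_\Sigma(D_{12})=-W_\Sigma(D_{23})-W_\Sigma(D_{31}).
\end{equation}
This is (W4) for a vertex with two inputs and two outputs. The other cases of (W4) are the Jacobi identities. So $W_\Sigma$ satisfies (W1), (W2) and (W4).

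Call $\Sigma$ \emph{one-sided} if, for every word with vectors $u_1,\dots,u_s$ and every $0<i<s$, the number
$$(u_1+\dots+u_i)\wedge(u_{i+1}+\dots+u_s)$$
is positive when the node is upper and negative when it is lower. In this case (W3) holds too. Indeed, the vertex in (W3) is a merge whose output is an end, or a split whose input is an end. It is never touched by \eqref{rule}. It therefore divides the word of this end into two parts with parallel sums.

\begin{proof}[Proof of Lemma \ref{welldef}(2)]
Take an edge from a merge to a split in a positive diagram. The side dual to it joins the leftmost and the rightmost points of both dual triangles. So the union of the two triangles is convex, and it is a quadrilateral if neither vertex is flat. By \eqref{areas}, neither term on the right of \eqref{ihx} has greater area than the left side.

If the diagram is planar, then $-D_{23}$ is the planar diagram obtained by changing the diagonal of the quadrilateral. It has the same dual surface and fewer paths, while $D_{31}$ has strictly smaller area. Repeating this change, we see that the dual surface $S$ of any planar diagram is also that of a reduced planar diagram.

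In a reduced planar diagram, the triangles of a tree of merges form a polygon. It is bounded above by a boundary side of $S$, and below by a broken line dual to the middle edges, which is the graph of a function over that side. The inner vertices of the broken line lie strictly below the side. The trees of splits give the opposite picture.

So the vertical segments from the corners cut $S$ into strips as claimed, one for each middle edge. There are $k$ strips, since the scheme has $n$ nodes and genus $g$.
\end{proof}

This proof also shows that $\Sigma(S)$ is the scheme of the reduced planar diagram, that it is one-sided, and that it determines $S$. By Proposition \ref{weights}, \emph{the multiplicity $\mu_S$ is conserved}.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Define the area of a scheme as the sum over its words of $\pm\frac12\sum_{i<j}u_i\wedge u_j$, with the sign $+$ at upper nodes and $-$ at lower ones. The area of the scheme of a reduced diagram is the sum of the areas of the dual triangles, each taken with the sign $+$ if the order at the vertex is the planar one and with $-$ otherwise. In particular, $\Area\Sigma(S)=\Area S$.

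We claim that for a positive diagram $D$
\begin{itemize}
\item $W_\Sigma(D)=0$ whenever $\Area\Sigma>\Area D$;
\item if $D$ is planar with dual surface $S$ and $\Area\Sigma=\Area D$, then $W_\Sigma(D)$ is $1$ for $\Sigma=\Sigma(S)$ and $0$ otherwise.
\end{itemize}
For reduced $D$ this follows from the description of the area just given. For other $D$ it follows by induction from \eqref{ihx} and the comparison of areas in the preceding proof.
\end{proof}

\subsection{The value of the count}
To finish part (2) we compute the count for one configuration, in the spirit of the lattice path algorithm of \cite{Mi}. Place $p_1,\dots,p_k$ from left to right on the line $\lambda=0$. This line has irrational slope, so we may assume that $\X$ lies on no rational hyperplane.

Let $h\in\S(g,\Delta,\X)$. By balancing, every component of the part of $C$ where $\lambda\circ h\ne0$ is unbounded. Each component of $C\setminus\{x_1,\dots,x_k\}$ is a tree with one end, so it cannot meet the line. Hence $h$ consists of a forest of merges above the line and a forest of splits below it. Thus $D(h)$ is reduced, and its middle edges are numbered by the marked points.

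It follows that $\sum_h\mu_S(h)$ is a sum over the isomorphism classes of numberings of $\Sigma(S)$. Fix a numbering, and let $u_j$ be the vector of the $j$-th edge. Its term is the product of a sum over upper forests and a sum over lower forests. We show that the first sum is $1$ if all upper words $\omega_1,\dots,\omega_p$ are increasing, and $0$ otherwise. The second sum is treated symmetrically, and the total is then $N_S$.

Start a ray from each $p_j$ in the direction $u_j$, and label it with a non-commuting variable $z_j$. Sweep the plane upwards. When two neighbouring rays with labels $f,f'$ meet, let them either cross or merge into a ray labelled $[f,f']$. By the choice of $\X$, no three rays meet at a point and no two overlap. Since $ff'=f'f+[f,f']$, we obtain
\begin{equation}\label{sweep}
z_1\cdots z_k=\sum_{\text{upper forests}}f_1\cdots f_s ,
\end{equation}
where $f_1,\dots,f_s$ are the labels of the ends in their final order from left to right. The vectors $v_i$ of these ends satisfy $v_i\wedge v_j\le0$ for $i<j$.

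Now let variables from different words commute, and take the coefficient of $\omega_1\cdots\omega_p$ in \eqref{sweep}. On the left we get $1$ if all the words are increasing, and $0$ otherwise. On the right, a commutator involving variables from different words vanishes. Also, a product of two or more of the $f_i$ cannot contain a word $\omega_l$, because $\Sigma(S)$ is one-sided and $v_i\wedge v_j\le0$. So only forests with one tree for each word contribute, and each contributes the product of the coefficients of the words in its commutators. This is the required sum. Part (2) is proved.

\subsection{Completeness}
Let $h_0$ be a non-degenerate curve that is trivalent except for one vertex $v$, whose dual polygon is a quadrilateral. The two resolutions given by its diagonals are said to differ by a \emph{flip}. They have the same dual surface. The next lemma adapts the convexity of the secondary fan \cite{GKZ} to our surfaces.

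\begin{lem}\label{flips}
The types of two simple curves with the same dual surface $S$ are connected by a sequence of flips.
\end{lem}

\begin{proof}
Let $\mathcal V$ be the set of corners, and let $T$ be a triangulation of $S$ by flat triangles with vertex set $\mathcal V$. Real flows on the dual graph of $T$ are the same as classes $m\in H^1(S,\mathcal V;\R)$.

Such a class is represented by a unique closed $1$-form $\eta_{T,m}$ that is constant on each triangle. Its value on a triangle is the position of the dual vertex. The signed length $\rho_e(m)$ of an edge is positive exactly when a local primitive of $\eta_{T,m}$ is strictly convex across the corresponding inner side $e$. So the curves of type $T$ form the cone $K_T$ on which all $\rho_e$ are positive. We need two facts.

(a) \emph{The cones $K_T$ are disjoint.} Let $m\in K_T\cap K_{T'}$. Then $\eta_{T,m}-\eta_{T',m}=df$, where $f$ vanishes on $\mathcal V$. The function $f$ is convex on the triangles of $T'$ and concave on those of $T$. So $f=0$, and $T=T'$.

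(b) \emph{Suppose that the two triangles of $T$ at a side $e$ form an angle of at least $\pi$ at an endpoint $O$ of $e$. Then $\rho_e>0$ on every cone $K_{T'}$.} Let $m\in K_{T'}$, and develop the two triangles in the plane. Let $\varphi$ and $\psi$ be the primitives of $\eta_{T',m}$ and $\eta_{T,m}$ that vanish at $O$. They agree at the four vertices and $\varphi$ is convex on each triangle, so $\varphi\le\psi$.

Prolong an outer side through $O$. The resulting line bounds a small half-disc inside the two triangles. All angles of $T'$ are less than $\pi$, so a side of $T'$ enters this half-disc from $O$. Hence the derivative of $\varphi$ along the line has a positive jump at $O$. The same then holds for $\psi$, which means that $\rho_e(m)>0$.

Now let $T_0,T_1$ be the given triangulations. Join $K_{T_0}$ to $K_{T_1}$ by a segment each point of which lies on at most one rational hyperplane. Suppose that the segment leaves a cone $K_T$ at a point $m$. By (b) and linearity, every side with $\rho_e(m)=0$ is a diagonal of a quadrilateral. Lemma \ref{codim} applies to the limiting curve.

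If the limit is exceptional, the two triangles at a contracted edge form a triangle, which is impossible. If the limit is trivalent of genus $g-1$, the contracted subgraph has genus $1$ and three outer edges. A non-degenerate trivalent curve has no loops of one or two edges, so this subgraph is a triangle. Its three dual triangles surround a corner of total angle $2\pi$, and any two of them form an angle greater than $\pi$ there. This is impossible too.

So exactly one edge is contracted. By \eqref{length}, the segment enters the cone of the flipped triangulation. There are finitely many non-empty cones and they are convex, so after finitely many flips we reach the end of the segment. By (a), the last triangulation is $T_1$.
\end{proof}

\begin{lem}\label{local}
Let $\mu$ be a conserved multiplicity, and let $T,T'$ differ by a flip. If $\mu$ vanishes on all types of area less than $\Area T$, then $\mu(T)=\mu(T')$.
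\end{lem}

\begin{proof}
Let $h_0$ and $v$ define the flip. By Lemma \ref{escape}, the values of a flow on two opposite edges at $v$ are independent. So $h_0$ has a regular marking with $x_1,x_2$ on these edges, close to $v$. After a small deformation, the configuration $\X_0$ of marked points lies on exactly one rational hyperplane and avoids the double points, and $h_0$ is as in Lemma \ref{simple}. Let $Z$ be the cycle of $h_0$.

We compute the jump at $Z$ as in Section \ref{walls}. Steps 1 and 2 apply to any multiplicity, so only regularly marked limits $h$ with one $4$-valent vertex matter. By \eqref{length} and \eqref{areas}, the curve $h_0$ contributes $\pm(\mu(T)-\mu(T'))$. By \eqref{areas}, a limit with $\Area h<\Area h_0$ contributes nothing. It remains to show that $\Area h\ge\Area h_0$ implies $h=h_0$.

The dual polygon of $Z$ at a point is the Minkowski sum of the dual polygons of the vertices of $h$ over this point and of some segments. Hence $h$ has a vertex over each trivalent point of $Z$. Note also that $h$ and $h_0$ have equally many vertices.

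Suppose that $h$ has a vertex over $h_0(v)$. Then it has exactly one vertex over each vertex of $h_0$, and no others. The inequality on areas forces their dual polygons to coincide. So corresponding vertices have the same outgoing vectors, and $h=h_0$.

Suppose that it has none. Then the quadrilateral is a parallelogram, so $p_1$ and $p_2$ lie on a straight segment through $h_0(v)$ over which $h$ has no vertex. If all vertices of $h$ lay over trivalent points, its area would be too small. So one vertex lies over a double point. Its dual polygon is a parallelogram, so it is the $4$-valent vertex. Each other vertex is the only preimage of its image, since a triangle has no segment as a Minkowski summand.

Regard the $4$-valent vertex as a crossing of two straight branches. If two branches of $h$ overlapped, their overlap could have no endpoint, so both would be full lines. One of them would then contain no vertex, which is impossible. Hence $x_1$ and $x_2$ lie on the same edge of $h$, contradicting regularity.
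\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\mu$ be conserved. Choose a simple curve $h_S$ for each $S\in\F(g,\Delta)$. By part (1), there are unique $c_S\in A$ such that the conserved multiplicity $\mu-\sum c_S\mu_S$ vanishes on all the $h_S$. Suppose that it vanishes on all types of area less than $\Area S$. By Lemmas \ref{flips} and \ref{local} it is constant on the types with dual surface $S$, so it vanishes on them too. By induction on the area, it is zero.
\end{proof}

\begin{thebibliography}{GKZ}

\bibitem[BS]{BS} L. Blechman, E. Shustin, \emph{Refined descendant invariants of toric surfaces}, Discrete Comput. Geom. 62 (2019), 180--208.

\bibitem[BG]{BG} F. Block, L. G\"ottsche, \emph{Refined curve counting with tropical geometry}, Compos. Math. 152 (2016), 115--151.

\bibitem[Bl]{Bl} T. Blomme, \emph{Refined count for rational tropical curves in arbitrary dimension}, arXiv:2010.05777.

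\bibitem[Bo]{Bo} P. Bousseau, \emph{Tropical refined curve counting from higher genera and lambda classes}, Invent. Math. 215 (2019), 1--79.

\bibitem[BM]{BM} E. Brugall\'e, G. Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, arXiv:0812.3354.

\bibitem[CP]{CP} D. Chen, M. Prado, \emph{Counting differentials with fixed residues}, arXiv:2307.04221.

\bibitem[En]{En} B. Enriquez, \emph{On some universal algebras associated to the category of Lie bialgebras}, Adv. Math. 164 (2001), 1--23.

\bibitem[GM]{GM} A. Gathmann, H. Markwig, \emph{The numbers of tropical plane curves through points in general position}, J. Reine Angew. Math. 602 (2007), 155--177.

\bibitem[GKZ]{GKZ} I. Gelfand, M. Kapranov, A. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[GS]{GS} L. G\"ottsche, F. Schroeter, \emph{Refined broccoli invariants}, J. Algebraic Geom. 28 (2019), 1--41.

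\bibitem[IKS]{IKS} I. Itenberg, V. Kharlamov, E. Shustin, \emph{A Caporaso--Harris type formula for Welschinger invariants of real toric Del Pezzo surfaces}, Comment. Math. Helv. 84 (2009), 87--126.

\bibitem[IM]{IM} I. Itenberg, G. Mikhalkin, \emph{On Block--G\"ottsche multiplicities for planar tropical curves}, Int. Math. Res. Not. (2013), no. 23, 5289--5320; arXiv:1201.0451.

\bibitem[Ka]{Ka} E. Katz, \emph{Tropical invariants from the secondary fan}, Adv. Geom. 9 (2009), 153--180.

\bibitem[LP]{LP} S. Lanzat, M. Polyak, \emph{Pseudotropical curves}, arXiv:1812.00248.

\bibitem[MR]{MR} T. Mandel, H. Ruddat, \emph{Tropical quantum field theory, mirror polyvector fields, and multiplicities of tropical curves}, arXiv:1902.07183.

\bibitem[Mi]{Mi} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. 18 (2005), 313--377.

\bibitem[SS]{SS} E. Shustin, U. Sinichkin, \emph{Refined tropical invariants and characteristic numbers}, arXiv:2408.08420.

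\bibitem[Su]{Su} T. Sugiyama, \emph{The moduli space of polynomial maps and their fixed-point multipliers}, Adv. Math. 322 (2017), 132--185.

\bibitem[Ve]{Ve} W. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982), 201--242.

\end{thebibliography}

\end{document}
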